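\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\QC}{\mathcal{QC}}
\newcommand{\QCper}{\mathcal{QC}_{\mathrm{per}}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
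\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{When can quasiconformal orbits be removed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the homeomorphisms of compact metric spaces over which a generic continuous linear cocycle has no quasiconformal orbits. If the space is finite-dimensional, the only obstruction is the dimension of the set of periodic points, and we find the exact threshold. This extends a theorem of Bochi on zero-dimensional systems and answers a question of his. In infinite dimension there is exactly one more obstruction, and it can occur in the absence of periodic points.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $T$ is a homeomorphism of a nonempty compact metric space $X$, the field $\F$ is $\R$ or $\C$, and $d\ge 2$. A continuous map $F\colon X\to\GL(d,\F)$ generates a \emph{linear cocycle} over $T$, namely the family of matrices determined by
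\[
F^{(1)}=F,\qquad F^{(m+n)}(x)=F^{(m)}(T^nx)\,F^{(n)}(x)\qquad(m,n\in\Z).
\]
We call $F$ itself a cocycle. With the uniform topology, $C^0(X,\GL(d,\F))$ is an open subset of a Banach space, hence a Baire space. A property is \emph{generic} if it holds outside a meager set.

Write $\kappa(A)\coloneqq\|A\|\,\|A^{-1}\|$ for the condition number of a matrix with respect to the Euclidean operator norm. The orbit of $x$ is \emph{quasiconformal} for $F$ if
\[
\sup_{n\in\Z}\kappa(F^{(n)}(x))<\infty .
\]
Let $\QC\subseteq C^0(X,\GL(d,\F))$ be the set of cocycles with at least one such orbit. We want to know when this set is meager.

The problem comes from the work of Nassiri, Rajabzadeh, and Reshadat \cite{NRR}, whose results we quote following the account in \cite{Bochi}. They showed that, over a full shift, quasiconformal orbits can persist under all H\"older-small perturbations. For $\GL(2,\R)$ there is an obvious source of persistence even in the $C^0$ topology: a periodic orbit along which the product has non-real eigenvalues. They asked whether $C^0$ persistence can occur apart from this case \cite[Question~8.2]{NRR}.

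Two negative answers are known. The set $\QC$ is meager if $T$ is minimal and $X$ is infinite \cite[Section~3.2]{NRR}. Bochi \cite[Theorem~1.1]{Bochi} proved that it is also meager if $X$ is zero-dimensional and $T$ has finitely many periodic points of each period, the group $\GL(2,\R)$ being excluded when periodic points exist. He asked whether finite dimension of $X$ would be enough \cite[Section~6]{Bochi}.

We give a necessary and sufficient condition, with no standing hypothesis on $(X,T)$. It involves the number
\begin{equation}\label{e.c}
c(d,\F)\coloneqq
\begin{cases}
d-1&\text{if }\F=\C,\\
\lceil d/2\rceil-1&\text{if }\F=\R,
\end{cases}
\end{equation}
and the following weak form of the small boundary property of \cite{LW}.

\begin{definition}\label{d.avoidable}
A closed set $Z\subseteq X$ is \emph{avoidable} if, for every infinite minimal set $Y\subseteq X$, the set $Z\cap Y$ has empty interior relative to $Y$. We say that $T$ \emph{has avoidable boundaries} if the open sets with avoidable boundary form a basis of the topology of $X$.
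\end{definition}

By Baire's theorem, $Z$ is avoidable exactly when each infinite minimal set contains an orbit that misses $Z$; hence the name. Let $\Per(T)$ be the set of periodic points, and let $\dim$ denote topological dimension, with $\dim\emptyset=-1$.

\begin{theorem}\label{t.main}
The set $\QC$ is meager in $C^0(X,\GL(d,\F))$ if and only if both of the following conditions hold:
\begin{enumerate}
\item\label{i.boundary} $T$ has avoidable boundaries;
\item\label{i.per} $\dim\Per(T)<c(d,\F)$.
\end{enumerate}
If either condition fails, then $\QC$ has nonempty interior.
\end{theorem}

Condition (\ref{i.boundary}) is automatic in the familiar settings:

\begin{corollary}\label{c.finite}
Suppose that $X$ is finite-dimensional, or that $T$ has at most countably many infinite minimal sets, or that $T$ has the small boundary property. Then $\QC$ is meager if and only if $\dim\Per(T)<c(d,\F)$.
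\end{corollary}

Since $c(2,\R)=0$ and $c(d,\F)\ge1$ in all other cases, Corollary~\ref{c.finite} contains the two earlier results and answers Bochi's question affirmatively. It also shows that his finiteness assumption on periodic points can be dropped. For groups other than $\GL(2,\R)$, the set $\QC$ is meager over every homeomorphism of a compact manifold with countably many periodic points, such as an Anosov or Kupka--Smale diffeomorphism. If $c(d,\F)>\dim X$, it is meager over every homeomorphism of~$X$.

On the other hand, condition (\ref{i.boundary}) can fail. So, for general base dynamics, quasiconformal orbits can be $C^0$-persistent for reasons unrelated to periodic points.

\begin{corollary}\label{c.robust}
In each of the following cases $T$ has no periodic points, and yet $\QC$ has nonempty interior for every $d\ge2$ and both fields:
\begin{enumerate}
\item $T$ is the product of an irrational rotation and the shift on $[-1,1]^\Z$;
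\item $T$ is any aperiodic homeomorphism without the marker property.
\end{enumerate}
\end{corollary}

The marker property is recalled in Section~\ref{s.castles}. Aperiodic systems without it were first constructed by Tsukamoto, Tsutaya, and Yoshinaga \cite{TTY}, and Dranishnikov and Levin \cite{DL} found one that is an isometry.

Our last result describes what happens when only condition (\ref{i.boundary}) is assumed. Let $\QCper\subseteq\QC$ be the set of cocycles with a quasiconformal \emph{periodic} orbit.

\begin{theorem}\label{t.periodic}
If $T$ has avoidable boundaries, in particular if $\dim X<\infty$, then $\QC\setminus\QCper$ is meager.
\end{theorem}

\begin{remark}
This covers the case left aside in \cite{Bochi}. For instance, over any subshift on a finite alphabet, a generic $\GL(2,\R)$-cocycle has a quasiconformal orbit if and only if some periodic product has non-real eigenvalues (Corollary~\ref{c.elliptic}). For bounded orbits of $\SL(d,\F)$-cocycles, see Remark~\ref{r.SL}.
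\end{remark}

Let us explain the proofs. From \cite{Bochi} we take the Baire scheme and the idea of creating distortion gradually along a tower. The difficulty there is that high towers cannot cover points of low period. Bochi resolves it with short clopen towers that capture orbits for a long time.

We proceed differently: the distortion created in the lower half of a tower is undone in the upper half. The new cocycle is then conjugate to the old one, and the condition number of the conjugacy is bounded in terms of the desired distortion alone. Thus an orbit that was very distorted to begin with stays distorted, however it crosses the towers. If no periodic orbit is quasiconformal, the remaining orbits form a compact invariant set without periodic points, and towers are needed only there.

For the converse, we show that any small perturbation of a cocycle can be pushed, by a conjugacy, into a prescribed open set that meets every orbit. This turns a cocycle without quasiconformal orbits into a vector-valued function with a small zero set, and from such functions we produce avoidable boundaries.

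Sections~\ref{s.avoidable} and~\ref{s.castles} contain the topological dynamics. Theorem~\ref{t.periodic} is proved in Section~\ref{s.conjugation}, and periodic orbits are treated in Section~\ref{s.return}. Section~\ref{s.converse} completes the proof of Theorem~\ref{t.main} and its corollaries. We close with some comments in Section~\ref{s.comments}.

\medskip
\noindent\textbf{Notations:} $\Mat(d,\F)$ is the space of $d\times d$ matrices, regarded as a real vector space, and $\|\cdot\|_\infty$ is the supremum norm. Orbits are two-sided, and a set $\Lambda$ is invariant if $T\Lambda=\Lambda$.

\section{Avoidable boundaries}\label{s.avoidable}

Closed subsets, finite unions, and $T^n$-images of avoidable sets are avoidable. Consequently, the subsets of $X$ with avoidable boundary form a $T$-invariant algebra of sets.

In agreement with \cite[Section~2]{Bochi}, an open set is called a \emph{feedback set} if it meets every orbit. Such sets can always be shrunk:

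\begin{lemma}\label{l.shrink}
Let $\Lambda\subseteq X$ be compact and invariant, and let $U\subseteq X$ be an open set meeting every orbit in $\Lambda$. Then there are an open set $V$ with $\overline V\subseteq U$ and an integer $R\ge1$ such that $\Lambda\subseteq\bigcup_{n=0}^{R-1}T^{-n}V$.
\end{lemma}

\begin{proof}
Write $U$ as an increasing union of open sets $V_m$ with $\overline{V_m}\subseteq U$. By compactness, $\Lambda\subseteq\bigcup_{|n|\le m}T^{-n}V_m$ for some $m$. Now apply $T^{-m}$.
\end{proof}

We will use a classical characterization of dimension \cite[Theorems~VI~1 and~VI~2]{HW}: for a compact metric space $Z$ and an integer $k\ge1$,
\begin{equation}\label{e.dim}
\dim Z<k\iff\text{the maps without zeros are dense in }C^0(Z,\R^k).
\end{equation}

The next criterion will be applied twice, first to finite-dimensional spaces and later in the converse part of Theorem~\ref{t.main}. As in Jaworski's embedding theorem (see \cite{Gutman}), we regard $k$ values of a real function along an orbit as one value of an $\R^k$-valued function.

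\begin{lemma}\label{l.criterion}
Suppose that there is $k\ge1$ with the following property: for every open feedback set $U$, the set
\begin{equation}\label{e.criterion}
\{g\in C^0(X,\R^k): U\setminus g^{-1}(0)\text{ is a feedback set}\}
\end{equation}
is dense in $C^0(X,\R^k)$. Then $T$ has avoidable boundaries.
\end{lemma}

\begin{proof}
Fix a countable basis $\mathcal B$ of $X$ that is closed under finite unions. Consider the countably many tuples $\alpha=(U,W,n_1,\dots,n_k)$ such that $U,W\in\mathcal B$, the set $U$ is a feedback set, and $T^{n_1}\overline W,\dots,T^{n_k}\overline W$ are pairwise disjoint. For $f\in C^0(X,\R)$, let
\[
Z_\alpha(f)\coloneqq\{x\in\overline W: f(T^{n_1}x)=\dots=f(T^{n_k}x)=0\},
\]
and let $\mathcal O_\alpha$ be the set of those $f$ for which $U\setminus Z_\alpha(f)$ is a feedback set.

The set $\mathcal O_\alpha$ is open. Indeed, if $f\in\mathcal O_\alpha$, then Lemma~\ref{l.shrink} gives an open feedback set $V$ with $\overline V\subseteq U\setminus Z_\alpha(f)$. The function $\max_j|f\circ T^{n_j}|$ is positive on the compact set $\overline V\cap\overline W$, and it remains so when $f$ is slightly perturbed.

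The set $\mathcal O_\alpha$ is dense. Given $f$, approximate the map $(f\circ T^{n_j})_{j=1}^k$ by an element $g=(g_j)$ of the set \eqref{e.criterion}. The compact sets $T^{n_j}\overline W$ are disjoint, so Tietze's theorem gives $\tilde f$ close to $f$ with $\tilde f\circ T^{n_j}=g_j$ on $\overline W$ for every $j$. Then $Z_\alpha(\tilde f)\subseteq g^{-1}(0)$, so $\tilde f\in\mathcal O_\alpha$.

Hence $\mathcal O\coloneqq\bigcap_\alpha\mathcal O_\alpha$ is dense in $C^0(X,\R)$. We claim that $f^{-1}(0)$ is avoidable for every $f\in\mathcal O$. If not, $f$ vanishes on a nonempty relatively open subset $O$ of an infinite minimal set $Y$. Take $y\in Y$ and times $n_1<\dots<n_k$ with $T^{n_j}y\in O$. Since $y$ is not periodic, it has a neighborhood $W\in\mathcal B$ such that the sets $T^{n_j}\overline W$ are disjoint and $T^{n_j}(W\cap Y)\subseteq O$ for all $j$. By minimality of $Y$, the open set $W\cup(X\setminus Y)$ is a feedback set. By Lemma~\ref{l.shrink} and compactness, it contains a feedback set $U\in\mathcal B$. For the resulting tuple $\alpha$ we have
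\[
U\cap Y\subseteq W\cap Y\subseteq Z_\alpha(f).
\]
So $U\setminus Z_\alpha(f)$ misses $Y$, contradicting $f\in\mathcal O_\alpha$. This proves the claim.

Finally, let $V$ be an open neighborhood of a point $x$. By density, some $f\in\mathcal O$ is positive at $x$ and negative on $X\setminus V$. Then $\{f>0\}$ is an open neighborhood of $x$ inside $V$ whose boundary lies in $f^{-1}(0)$.
\end{proof}

Recall that $T$ has the \emph{small boundary property} if $X$ has a basis of open sets whose boundaries are null for every invariant probability measure.

\begin{proposition}\label{p.classes}
Under any of the three hypotheses of Corollary~\ref{c.finite}, $T$ has avoidable boundaries.
\end{proposition}

\begin{proof}
If $\dim X<\infty$, then by \eqref{e.dim} Lemma~\ref{l.criterion} applies with $k=\dim X+1$.

Suppose that there are at most countably many infinite minimal sets, and fix $x\in X$. The spheres centered at $x$ are pairwise disjoint. By separability, for each minimal set $Y$, at most countably many of them meet $Y$ in a set with nonempty relative interior. So for all but countably many radii, the open ball centered at $x$ has avoidable boundary.

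Lastly, every minimal set is the support of an invariant probability measure. So a closed set that is null for all such measures is avoidable.
\end{proof}

\begin{example}\label{ex.cube}
Let $X=(\R/\Z)\times[-1,1]^\Z$ and $T(\theta,(t_n))=(\theta+\beta,(t_{n+1}))$, with $\beta$ irrational. We claim that $T$ does not have avoidable boundaries.

Otherwise, by compactness, some open set $V$ with avoidable boundary would contain the face $\{t_0=1\}$ and miss the face $\{t_0=-1\}$. The function
\[
g(x)\coloneqq\dist(x,X\setminus V)-\dist(x,V)
\]
vanishes exactly on $\partial V$. Moreover, $g\circ T^n\ge0$ where $t_n=1$, and $g\circ T^n\le0$ where $t_n=-1$. Apply the Poincar\'e--Miranda theorem in the variables $t_{-m},\dots,t_m$, keeping the others fixed. We obtain a point $x$ with $g(T^nx)=0$ for $|n|\le m$. Letting $m\to\infty$, we see that $\partial V$ contains a whole orbit, and hence a minimal set. This set is infinite because $T$ has no periodic points, a contradiction.
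\end{example}

\section{Castles with small bases}\label{s.castles}

We need finitely many disjoint open towers with small bases that together meet every orbit of a given aperiodic set. They are not required to cover that set. The proof is the greedy marker construction of Krieger and Downarowicz, as presented in \cite[Section~2]{Bochi}, with sets of avoidable boundary in place of clopen sets. For related constructions under the small boundary property, see \cite{KS}.

\begin{lemma}\label{l.castle}
Suppose that $T$ has avoidable boundaries. Let $\Lambda\subseteq X$ be a compact invariant set without periodic points, and let $N\ge1$ and $\delta>0$. Then there are open sets $B_1,\dots,B_s\subseteq X$ of diameter less than $\delta$ such that:
\begin{enumerate}
\item the sets $T^jB_i$, for $1\le i\le s$ and $0\le j\le N$, are pairwise disjoint;
\item every orbit in $\Lambda$ meets $B\coloneqq\bigcup_iB_i$.
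\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\Lambda$ by open sets $V_1,\dots,V_s$ with avoidable boundaries and diameters less than $\delta$, such that $V_i\cap T^jV_i=\emptyset$ for $1\le j\le N$. Define recursively
\[
A_i\coloneqq V_i\setminus\bigcup_{h<i}\ \bigcup_{|j|\le N}T^jA_h .
\]
Each $A_i$ has avoidable boundary. The sets $T^jA_i$ with $0\le j\le N$ are pairwise disjoint: for equal indices $i$ this follows from the choice of $V_i$, and for different indices from the recursion. The recursion also gives
\begin{equation}\label{e.cover}
\Lambda\subseteq\bigcup_iV_i\subseteq\bigcup_i\bigcup_{|j|\le N}T^jA_i .
\end{equation}

Let $B_i$ be the interior of $A_i$. Then (a) holds. If (b) fails, the compact invariant set $\Lambda\setminus\bigcup_{n\in\Z}T^nB$ contains a minimal set $Y$, which is infinite since $\Lambda$ has no periodic points. By \eqref{e.cover}, $Y$ is contained in the avoidable set $\bigcup_i\bigcup_{|j|\le N}T^j\partial A_i$. This is impossible.
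\end{proof}

\begin{remark}\label{r.marker}
A homeomorphism has the \emph{marker property} \cite{Gutman,TTY} if for every $N$ there is an open feedback set $B$ disjoint from $TB,\dots,T^NB$. Taking $\Lambda=X$ in Lemma~\ref{l.castle}, we see that an aperiodic homeomorphism with avoidable boundaries has the marker property.
\end{remark}

\section{Creating distortion by conjugation}\label{s.conjugation}

We will repeatedly use that $\kappa(AB)\le\kappa(A)\kappa(B)$ and $\kappa(A^{-1})=\kappa(A)$. Define the \emph{distortion} of a cocycle $F$ along the orbit of $x$ by
\[
K_F(x)\coloneqq\sup_{m,n\in\Z}\kappa\big(F^{(n)}(T^mx)\big)\in[1,\infty].
\]
It is constant along orbits and lower semicontinuous in $(F,x)$. Since $F^{(n)}(T^mx)=F^{(n+m)}(x)F^{(m)}(x)^{-1}$, it is finite exactly when the orbit of $x$ is quasiconformal. As $X$ is compact, the sets
\[
\mathcal Q_M\coloneqq\{F: K_F(x)\le M\text{ for some }x\in X\}
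\]
are closed, and
\begin{equation}\label{e.Fsigma}
\QC=\bigcup_{M=1}^\infty\mathcal Q_M .
\end{equation}

Given a continuous map $H\colon X\to\GL(d,\F)$, the \emph{conjugate} of $F$ by $H$ is the cocycle $G(x)\coloneqq H(Tx)F(x)H(x)^{-1}$. It satisfies $G^{(n)}(x)=H(T^nx)F^{(n)}(x)H(x)^{-1}$. Therefore,
\begin{equation}\label{e.conj}
C^{-2}K_F\le K_G\le C^2K_F\qquad\text{whenever }\sup_x\kappa(H(x))\le C .
\end{equation}
In particular, conjugate cocycles have the same quasiconformal orbits. Even so, conjugation is enough to leave each individual set $\mathcal Q_M$.

\begin{proposition}\label{p.perturb}
Suppose that $T$ has avoidable boundaries and that $F\notin\QCper$. For every $M\ge1$ and $\epsilon>0$, there is a conjugate $G$ of $F$ such that $\|G-F\|_\infty<\epsilon$ and $G\notin\mathcal Q_M$.
\end{proposition}

\begin{proof}
Put $C\coloneqq16M^4$ and
\[
\Lambda\coloneqq\{x\in X:K_F(x)\le C^2M\}.
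\]
This set is compact and invariant. It has no periodic points because $F\notin\QCper$. Let $\tau\coloneqq\log(4M^2)$, and choose $N\ge1$ so that
\begin{equation}\label{e.N}
2M\,\|F\|_\infty\,(e^{\tau/N}-1)<\epsilon .
\end{equation}
Next, choose $\delta>0$ such that the continuous function
\[
\psi(x)\coloneqq\max_{0\le j\le2N}\kappa(F^{(j)}(x))
\]
oscillates by less than $M$ on every set of diameter less than $\delta$.

Apply Lemma~\ref{l.castle} with $2N$ in place of $N$. Let $B'$ be the union of those bases $B_i$ on which $\psi\le2M$ everywhere, and let $B''$ be the union of the others. By the choice of~$\delta$,
\begin{equation}\label{e.dichotomy}
\psi\le2M\ \text{ on }B',\qquad\psi>M\ \text{ on }B''.
\end{equation}
By Lemma~\ref{l.shrink}, there is a compact set $E\subseteq B'\cup B''$ meeting every orbit in $\Lambda$. The set $E\cap B'=E\setminus B''$ is compact. Take a continuous function $\varphi\colon X\to[0,1]$ that equals $1$ on $E\cap B'$ and has compact support contained in $B'$.

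\smallskip
\emph{The conjugacy.} Consider the one-parameter group
\[
D(t)\coloneqq\diag(e^{t/2},e^{-t/2},1,\dots,1),
\]
for which $\kappa(D(t))=e^{|t|}$ and $\|D(t)-I\|\le e^{|t|}-1$. Let $t_j\coloneqq\frac\tau N\min(j,2N-j)$. Define
\[
H(T^jx)\coloneqq F^{(j)}(x)\,D(t_j\varphi(x))\,F^{(j)}(x)^{-1}\qquad(x\in B',\ 0\le j\le2N),
\]
and $H\coloneqq I$ elsewhere. The floors $T^jB'$ are disjoint and open, and $H=I$ outside a compact subset of their union. So $H$ is well defined and continuous. Since $t_0=t_{2N}=0$, we have $H=I$ on $B'$ and on $T^{2N}B'$. By \eqref{e.dichotomy},
\begin{equation}\label{e.Hbound}
\kappa(H(y))\le(2M)^2e^\tau=C\qquad\text{for all }y\in X.
\end{equation}
Let $G$ be the conjugate of $F$ by $H$.

\smallskip
\emph{The size of the perturbation.} If $y\notin\bigcup_{j=0}^{2N-1}T^jB'$, then $H(y)=H(Ty)=I$, so $G(y)=F(y)$. If $y=T^jx$ with $x\in B'$ and $0\le j<2N$, then
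\[
G(y)=F(y)\,F^{(j)}(x)\,D\big((t_{j+1}-t_j)\varphi(x)\big)\,F^{(j)}(x)^{-1}.
\]
Since $|t_{j+1}-t_j|=\tau/N$, this gives
\[
\|G(y)-F(y)\|\le\|F\|_\infty\,\kappa(F^{(j)}(x))\,(e^{\tau/N}-1).
\]
By \eqref{e.N} and \eqref{e.dichotomy}, $\|G-F\|_\infty<\epsilon$.

\smallskip
\emph{The distortion.} We must show that $K_G(x)>M$ for every $x$. If $x\notin\Lambda$, then \eqref{e.conj} and \eqref{e.Hbound} give $K_G(x)\ge C^{-2}K_F(x)>M$. If $x\in\Lambda$, we may move along the orbit and assume that $x\in E$. There are two cases.

If $x\in B''$, then the points $x,Tx,\dots,T^{2N}x$ lie outside the towers over $B'$. Hence $G^{(j)}(x)=F^{(j)}(x)$ for $0\le j\le2N$, and $K_G(x)\ge\psi(x)>M$.

If $x\in B'$, then $\varphi(x)=1$ and $G^{(N)}(x)=H(T^Nx)F^{(N)}(x)=F^{(N)}(x)D(\tau)$. Hence
\[
K_G(x)\ge\frac{\kappa(D(\tau))}{\kappa(F^{(N)}(x))}\ge\frac{4M^2}{2M}>M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.periodic}]
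By Proposition~\ref{p.perturb}, $\mathcal Q_M\setminus\QCper$ is contained in the boundary of the closed set $\mathcal Q_M$, so it is nowhere dense. Now use \eqref{e.Fsigma}. The finite-dimensional case is included by Proposition~\ref{p.classes}.
\end{proof}

\section{Periodic orbits and dimension}\label{s.return}

If $p$ has least period $\ell$, we call $F^{(\ell)}(p)$ a \emph{return matrix} of $F$. The orbit of $p$ is quasiconformal if and only if the powers of this matrix have bounded condition numbers. For that, it is necessary that the matrix belong to
\[
\Sigma\coloneqq\{A\in\GL(d,\F):\text{all complex eigenvalues of $A$ have the same modulus}\},
\]
and it is sufficient that it belong to $\Sigma$ and be diagonalizable over $\C$. In this section we write $c=c(d,\F)$ and prove the following statement, which is valid for every $T$.

\begin{proposition}\label{p.per}
If $\dim\Per(T)<c$, then $\QCper$ is meager. Otherwise, $\QCper$ has nonempty interior.
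\end{proposition}

We use standard facts on semialgebraic sets \cite[Sections~2.2, 2.8, and~9.3]{BCR}. The image of such a set under a polynomial map is semialgebraic, and its dimension is no larger. Conversely, the dimension of the set is at most that of the image plus the largest dimension of a fiber. Dimensions are real unless otherwise stated.

\begin{lemma}\label{l.codim}
The set $\Sigma$ is closed in $\GL(d,\F)$ and semialgebraic, and its codimension in $\Mat(d,\F)$ is at least $c$.
\end{lemma}

\begin{proof}
Closedness follows from the continuity of eigenvalues. Identify the monic polynomials of degree $d$ with $\F^d$. Those whose roots share a common modulus $r>0$ form a semialgebraic set $P$, and $\Sigma$ is the preimage of $P$ under the characteristic polynomial map.

If $\F=\C$, then $P$ is parametrized by $r$ and $d$ points of the unit circle, so $\dim P\le d+1=2d-c$. If $\F=\R$, each element of $P$ has the form
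\[
(z-r)^a(z+r)^b\prod_{j=1}^m(z^2-2rs_jz+r^2),\qquad a+b+2m=d,\quad s_j\in(-1,1),
\]
so $\dim P\le1+\lfloor d/2\rfloor=d-c$. In both cases $P$ has codimension at least $c$ in $\F^d$.

The matrices with a given characteristic polynomial form finitely many conjugacy classes. The centralizer of any matrix has dimension at least $d$ over $\F$, so each class has dimension at most $d^2-d$ over $\F$. The bound on the codimension of $\Sigma$ follows.
\end{proof}

A \emph{periodic piece} of period $\ell$ is a nonempty compact set $Z$ of fixed points of $T^\ell$ such that $Z,TZ,\dots,T^{\ell-1}Z$ are pairwise disjoint. Inside the fixed point set of $T^\ell$, every point of least period $\ell$ has a neighborhood that is a periodic piece. So $\Per(T)$ is a countable union of periodic pieces. By the countable sum theorem \cite[Theorem~III~2]{HW}, if $\Per(T)$ is nonempty, then its dimension is the supremum of the dimensions of these pieces.

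\begin{lemma}\label{l.position}
Let $S$ be a relatively closed semialgebraic subset of $\GL(d,\F)$ whose codimension is larger than $\dim\Per(T)$. Then a generic cocycle has no return matrix in $S$.
\end{lemma}

\begin{proof}
It suffices to show that, for each periodic piece $Z$ of period $\ell$, the open condition $F^{(\ell)}(Z)\cap S=\emptyset$ is dense. Fix $F$, and let $q\coloneqq\dim Z$.

Take a finite cover of $Z$ by nonempty relatively open sets of small diameter, with each point lying in at most $q+1$ of them. Choose a point $x_i$ in each set, and a subordinate partition of unity $(\varphi_i)$. The map $A\coloneqq\sum_i\varphi_i\,F^{(\ell)}(x_i)$ is close to $F^{(\ell)}|_Z$, and its image lies in a finite union $\Delta$ of simplices of dimension at most $q$. The set of differences $S-\Delta$ is semialgebraic of dimension at most $\dim S+q<\dim\Mat(d,\F)$. So there are arbitrarily small matrices $v$ outside it, and then $A(x)+v\notin S$ for all $x\in Z$.

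By Tietze's theorem, there is a cocycle $G$ close to $F$ that equals $F$ on $TZ\cup\dots\cup T^{\ell-1}Z$ and satisfies
\[
G(x)=F(x)\,F^{(\ell)}(x)^{-1}\,(A(x)+v)\qquad(x\in Z).
\]
Then $G^{(\ell)}(x)=A(x)+v\notin S$ for all $x\in Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.per}]
The first assertion follows from Lemmas~\ref{l.codim} and~\ref{l.position}.

Suppose that $\dim\Per(T)\ge c$, and take a periodic piece $Z$, of period $\ell$, with $\dim Z\ge c$. By \eqref{e.dim}, there is a continuous map $u\colon Z\to\R^c$ such that every continuous map sufficiently close to $u$ has a zero. (If $c=0$, this is trivial.) Any positive multiple of $u$ has the same property.

We use block diagonal matrices with $c+1$ blocks, indexed by $j=0,\dots,c$. If $\F=\C$, all blocks have size $1$. If $\F=\R$, they have size $2$, except that block $0$ has size $1$ when $d$ is odd. By \eqref{e.c}, the sizes add up to $d$. Fix distinct angles $\theta_0,\dots,\theta_c\in(0,\pi)$. For $t=(t_1,\dots,t_c)\in\R^c$, put $t_0\coloneqq0$, and let $L(t)$ be the matrix whose $j$-th block is
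\[
t_j+i\theta_j,\qquad
\begin{pmatrix}t_j&-\theta_j\\ \theta_j&t_j\end{pmatrix},\qquad\text{or}\qquad 0,
\]
according to whether that block is complex, real of size $2$, or real of size $1$.

The matrix $\exp L(0)$ has simple eigenvalues. Choose one eigenvalue from each block. On a small open neighborhood $\Omega$ of $\exp L(0)$ in $\GL(d,\F)$, these continue to continuous functions $\lambda_0,\dots,\lambda_c$. The eigenvalues of any $A\in\Omega$ are simple, and they consist of the numbers $\lambda_j(A)$ together with, when $\F=\R$, their complex conjugates. Define $\rho\colon\Omega\to\R^c$ by
\[
\rho(A)\coloneqq\big(\log|\lambda_j(A)/\lambda_0(A)|\big)_{j=1}^c .
\]
If $\rho(A)=0$, then $A$ belongs to $\Sigma$ and is diagonalizable over $\C$. For small $t$, we have $\exp L(t)\in\Omega$ and $\rho(\exp L(t))=t$. Rescale $u$ so that this holds for all $t\in u(Z)$.

By Tietze's theorem, there is a continuous map $f\colon X\to\Mat(d,\F)$ equal to $L\circ u$ on $Z$ and to $0$ on $TZ\cup\dots\cup T^{\ell-1}Z$. The cocycle $F\coloneqq\exp f$ satisfies $\rho\circ F^{(\ell)}=u$ on $Z$. For every $G$ sufficiently close to $F$, the map $\rho\circ G^{(\ell)}$ is defined on $Z$ and close to $u$, so it vanishes at some $p\in Z$. The orbit of $p$ is quasiconformal for $G$. Hence $F$ is an interior point of $\QCper$.
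\end{proof}

\begin{corollary}\label{c.elliptic}
Suppose that $T$ has avoidable boundaries and $\dim\Per(T)\le0$. Then a generic $F\in C^0(X,\GL(2,\R))$ has a quasiconformal orbit if and only if one of its return matrices has non-real eigenvalues.
\end{corollary}

\begin{proof}
The ``if'' part holds for every $F$. For the converse, note that the matrices in $\Sigma$ with real eigenvalues lie in the hypersurface $\tr A\cdot\big((\tr A)^2-4\det A\big)=0$. Apply Lemma~\ref{l.position} to this hypersurface, and use Theorem~\ref{t.periodic}.
\end{proof}

\section{Recovering avoidable boundaries}\label{s.converse}

It remains to prove that condition (\ref{i.boundary}) of Theorem~\ref{t.main} is necessary. We first show that, up to conjugacy, small perturbations can be confined to any open feedback set. The weights $p_n$ below come from Lindenstrauss's random stopping argument \cite[Lemma~3.3]{Lin}.

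\begin{lemma}\label{l.localize}
Let $F$ be a cocycle, let $V$ be an open feedback set, and let $\epsilon>0$. Then every cocycle $G$ sufficiently close to $F$ has a conjugate $\tilde G$ such that $\|\tilde G-F\|_\infty<\epsilon$ and $\tilde G=F$ on $X\setminus V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.shrink}, there are a compact set $E\subseteq V$ and an integer $R$ such that $X=\bigcup_{n=0}^{R-1}T^{-n}E$. Let $\omega\colon X\to[0,1]$ be continuous, equal to $0$ on $E$ and to $1$ outside $V$. For $n\ge0$, put
\[
p_n(x)\coloneqq(1-\omega(T^nx))\prod_{j=0}^{n-1}\omega(T^jx).
\]
The product $\prod_{j=0}^{R-1}\omega\circ T^j$ vanishes identically. Hence $p_n=0$ for $n\ge R$ and, by telescoping, $\sum_np_n=1$. Define the continuous matrix-valued map
\[
H(x)\coloneqq\sum_{n\ge0}p_n(x)\,F^{(n)}(x)^{-1}G^{(n)}(x).
\]
From $p_0=1-\omega$ and $p_{n+1}(x)=\omega(x)p_n(Tx)$ we get
\begin{equation}\label{e.recursion}
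H(x)=(1-\omega(x))I+\omega(x)\,F(x)^{-1}H(Tx)G(x).
\end{equation}

The weights do not depend on $G$, so $H\to I$ uniformly as $G\to F$. For $G$ close enough to $F$, the map $H$ therefore takes invertible values, and $\tilde G(x)\coloneqq H(Tx)G(x)H(x)^{-1}$ satisfies $\|\tilde G-F\|_\infty<\epsilon$. If $x\notin V$, then $\omega(x)=1$, and \eqref{e.recursion} says that $\tilde G(x)=F(x)$.
\end{proof}

\begin{proposition}\label{p.necessary}
If $\QC$ has empty interior, then $T$ has avoidable boundaries.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{l.criterion}, with $\R^k=\Mat(d,\F)$. Let $U$ be an open feedback set, let $f\in C^0(X,\Mat(d,\F))$, and let $\epsilon>0$. The set \eqref{e.criterion} is invariant under multiplication by positive constants, so we may assume that $\|f\|_\infty\le\frac12$.

By Lemma~\ref{l.shrink}, there is an open feedback set $V$ with $\overline V\subseteq U$. Let $\chi\colon X\to[0,1]$ be continuous, equal to $1$ on $V$ and to $0$ outside $U$. Then
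\[
F\coloneqq I+\chi f
\]
is a cocycle, and by assumption it is a limit of cocycles outside $\QC$. The complement of $\QC$ is invariant under conjugation. So Lemma~\ref{l.localize} gives $\tilde G\notin\QC$ with $\|\tilde G-F\|_\infty<\epsilon$ and $\tilde G=F$ outside $V$.

Put $g\coloneqq f+(\tilde G-F)$, so that $\|g-f\|_\infty<\epsilon$. Since $\chi=1$ wherever $\tilde G\ne F$, we have
\[
\tilde G=I+\chi g .
\]
Along an orbit that misses $U\setminus g^{-1}(0)$, the cocycle $\tilde G$ would be identically $I$, and that orbit would be quasiconformal. Hence there is no such orbit, and $g$ belongs to the set \eqref{e.criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
If (\ref{i.boundary}) and (\ref{i.per}) hold, then $\QC\setminus\QCper$ is meager by Theorem~\ref{t.periodic}, and $\QCper$ is meager by Proposition~\ref{p.per}. So $\QC$ is meager.

If (\ref{i.boundary}) fails, then $\QC$ has nonempty interior by Proposition~\ref{p.necessary}. If (\ref{i.per}) fails, the same is true by Proposition~\ref{p.per}. In either case $\QC$ is not meager, by Baire's theorem.
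\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c.finite} and~\ref{c.robust}]
For the first, combine Theorem~\ref{t.main} with Proposition~\ref{p.classes}. For the second, combine it with Example~\ref{ex.cube} and Remark~\ref{r.marker}.
\end{proof}

\begin{remark}\label{r.SL}
For $A\in\SL(d,\F)$ we have $\|A\|\le\kappa(A)\le\|A\|^d$. So for $\SL(d,\F)$-cocycles, quasiconformal orbits are the same as \emph{bounded} ones, meaning those with $\sup_n\|F^{(n)}(x)\|<\infty$. Theorem~\ref{t.main} remains true in $C^0(X,\SL(d,\F))$, with the same two conditions.

Indeed, by \eqref{e.Fsigma} it suffices to decide when the cocycles without bounded orbits are dense in that space. If both conditions hold, approximate a given $\SL(d,\F)$-cocycle by some $G\notin\QC$, and replace $G$ by $(\det G)^{-1/d}G$, using the root near $1$. Conversely, assume density. A cocycle of the form $\exp f$, with $f$ continuous, is the product of the scalar function $e^{(\tr f)/d}$ and an $\SL(d,\F)$-cocycle, so it is a limit of cocycles outside $\QC$. The cocycles $F$ used in the proofs of Propositions~\ref{p.per} and~\ref{p.necessary} are all of this form, so both conditions follow.
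\end{remark}

\section{Further comments}\label{s.comments}

Bochi \cite[Section~6]{Bochi} raises the possibility of removing quasiconformal orbits without using towers. Whatever the method, the towers have to exist. By Proposition~\ref{p.necessary}, if $\QC$ is meager for a single pair $(d,\F)$, then every compact invariant set without periodic points carries the castles of Lemma~\ref{l.castle}. The smallness of their bases matters: the system of Example~\ref{ex.cube} inherits the marker property from the rotation, and yet $\QC$ has nonempty interior. He also asks for a finite-dimensional version of his theorem on capturing towers. Our argument does not need one, and we do not address that question.

Mean dimension \cite{LW} does not decide whether $\QC$ is meager, even for aperiodic systems. The isometry of \cite{DL} has zero entropy and zero mean dimension, and it falls under Corollary~\ref{c.robust}. The minimal systems of positive mean dimension constructed in \cite{LW} fall under Corollary~\ref{c.finite}.

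Finally, our results concern only the unboundedness of $\kappa(F^{(n)}(x))$. Suppose that $\dim X<\infty$ and $\dim\Per(T)<c(d,\F)$, and fix a positive sequence $a_n=o(n)$. We do not know whether a generic cocycle satisfies $\sup_{n\ge1}e^{-a_n}\kappa(F^{(n)}(x))=\infty$ for every $x\in X$.

\end{document}
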